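\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Controlling the instabilities of a 3DVar analysis cycle with the smallest
ensemble: convergence, accuracy and a lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A combination of 3DVar and Assimilation in the Unstable Subspace (AUS) is
analysed for nonlinear ergodic dynamics and a fixed observing network, without
any hyperbolicity assumption. Let $n$ be the number of nonnegative Lyapunov
exponents of the 3DVar cycle along the truth. If the network distinguishes the
true trajectory, a control and $n$ perturbed trajectories are proved to be
enough, from any first guess. With perfect observations the error decays
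exponentially, almost surely. With small observation and model errors it is of
their order, except during an arbitrarily small fraction of the time. With the
static gain switched off, the error covariance can be brought arbitrarily close
to the asymptotic covariance of the full-rank Kalman filter. The number $n+1$
cannot be lowered in general: for each $n$ there is a system on which every
ensemble filter with $n$ model runs per cycle fails. For the Lorenz 96 model of
any size, three adjacent observed sites suffice.
\end{abstract}

\section{Introduction}

The cost of ensemble data assimilation is set largely by the number of model
integrations in each cycle. Assimilation in the Unstable Subspace (AUS,
\cite{TU}) rests on the idea that this number should reflect the instabilities
of the flow and not the dimension of the state.

Carrassi et al.\ \cite{source} combined AUS with 3DVar on a fixed network. In a
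quasigeostrophic model with 24 positive Lyapunov exponents, 12 perturbed
trajectories gave analyses about as accurate as those of an ensemble Kalman
filter (EnKF) with 30 members. With perfect observations the error almost
vanished. These findings were numerical, and model error was left open. Later
experiments confirmed that hybrids can synchronize with ensembles that are too
small for an EnKF \cite{Penny}. Other experiments tie the minimum size of an
EnKF to the number of unstable directions \cite{TM}, and show that a Kalman
filter confined to the unstable and neutral directions performs like the full
one \cite{TP}.

Most of the theory is linear. Stability of AUS was established at a fixed point
with one unstable direction in \cite{CGTU}. The Kalman covariance is known to
collapse onto the unstable-neutral subspace \cite{Gurumoorthy,Bocquet}. Cheng,
Sanz-Alonso and Waniorek \cite{Cheng} have recently obtained time-uniform
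accuracy of the EnKF, with and without localization, for constant hyperbolic
matrices.

For nonlinear dynamics, the closest result is that of Gonz\'alez-Tokman and Hunt
\cite{GTH}. They proved that a suitably initialized EnKF, with more members than
unstable directions, stays near the truth when the system is uniformly
hyperbolic and the noise is small and bounded. Sanz-Alonso and Waniorek
\cite{SW} allow any initialization, unbounded noise and model error. They assume
a squeezing property, under which direct insertion of the observations is
already stable, and use six members per scalar observation. For the Lorenz 96
model their result, like \cite{Law}, uses two of every three sites. Observers
built on the tangent linear model converge locally for noise-free data, if there
are at least as many observations as nonnegative exponents \cite{FZ} or under
uniform conditions along the trajectory \cite{Tranninger}.

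To our knowledge no theorem covers the situation that motivates the hybrid: the
dynamics is not uniformly hyperbolic, the network is too sparse for 3DVar to be
stable, and the ensemble may be smaller than the unstable dimension of the
model. The present study treats this situation for a variant of 3DVar-AUS. The
relevant count turns out to be that of the instabilities which survive 3DVar,
and we show that no ensemble filter can improve on it in general.

Section 2 gives the assumptions on the model and the network, and Section 3 the
algorithms. Section 4 contains the results, first for perfect and then for noisy
observations. They are discussed in Section 5. Three technical lemmas are proved
in the Appendix. No numerical experiments are reported.

\section{Model and observing network}

The true state $x_k\in\mathbb R^I$ and the observations satisfy
\begin{equation}
x_{k+1}=\M_k(x_k),\qquad y_k=Hx_k+\sigma\varepsilon_k ,
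\end{equation}
where $H$ is a fixed matrix. Forecasts are made with a measurable map
$\widetilde\M_k$ such that $\sup_z|\widetilde\M_k(z)-\M_k(z)|\le\sigma$. Thus
$\sigma$ measures both observation and model error, and both vanish when
$\sigma=0$. Norms are Euclidean, and $M_k=D\M_k(x_k)$. We assume throughout:

\begin{itemize}
\item[(A)] The sequence $(\M_k,x_k,\varepsilon_k)_{k\in\mathbb Z}$ is
stationary, and each power of its shift is ergodic. The maps $\M_k$ and $D\M_k$
have a Lipschitz constant $\ell_k\ge1$, with $\E\log\ell_0<\infty$. Also
$\E\log^+|\varepsilon_0|<\infty$.
\end{itemize}

The main case is an autonomous model, $\M_k=\M$, whose true orbit is distributed
according to an invariant measure. For an ergodic flow sampled at intervals
$\tau$, all powers of the time-$\tau$ map are ergodic except for countably many
$\tau$ \cite{PS}. A smooth dissipative model meets the Lipschitz condition after
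a cutoff outside an absorbing ball. The noise may be biased, correlated and
unbounded.

The perturbations that the network never sees form the subspace
\[
U=\{v:\ HM_{j-1}\cdots M_0v=0\ \text{ for all } j\ge1\}.
\]
Let $\lambda_U$ be the essential supremum of their exponential growth rates,
with $\lambda_U=-\infty$ if $U=\{0\}$. Local convergence will require only
$\lambda_U<0$. For global results we use:

\begin{itemize}
\item[(O)] The truth lies in the interior of a fixed closed ball $X$. Almost
surely (a.s.), $U=\{0\}$ and no state $z\in X\setminus\{x_0\}$ produces the same
noise-free observations as $x_0$ at all times $j\ge1$.
\end{itemize}

Given the ball $X$, this is equivalent to $c_L>0$ for some random $L$, where
\begin{equation}\label{cL}
c_L=\inf_{z\in X\setminus\{x_0\}}\ \max_{1\le j\le L}
\frac{|H\M_{j-1}\circ\cdots\circ\M_0(z)-Hx_j|}{|z-x_0|}.
\end{equation}
Indeed, if $U=\{0\}$, finitely many observations have an injective derivative at
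$x_0$, which bounds the ratio from below near $x_0$. Compactness deals with the
rest of $X$. The converse follows by differentiation at $x_0$. No uniformity of
$L$ or $c_L$ along the orbit is assumed.

\section{Data Assimilation Algorithms}

\subsection{3DVar and its instabilities}

The 3DVar cycle is
\begin{equation}\label{3dvar}
z^f_{k+1}=\widetilde\M_k(z^a_k),\qquad
z^a_{k+1}=z^f_{k+1}+K(y_{k+1}-Hz^f_{k+1}).
\end{equation}
Here $K$ is any constant gain, and $K=0$ is allowed. Small errors are propagated
by
\[
A_k=(\Id-KH)M_k,\qquad \Phi_j=A_{j-1}\cdots A_0,\qquad \Phi_0=\Id .
\]
Let $\lambda_1\ge\dots\ge\lambda_I\ge-\infty$ be the Lyapunov exponents of
$\Phi_j$, known as conditional exponents \cite{PC}. Put $\lambda_i=-\infty$ for
$i>I$, and
\[
n=\#\{i:\lambda_i\ge0\}.
\]
We use the Oseledets theorem in the following form \cite{FLQ}, which does not
need $A_k$ to be invertible. There is a stationary splitting of $\mathbb R^I$
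with one subspace for each distinct exponent. The matrix $A_k$ maps each
subspace into its successor, and onto it if the exponent is finite. A vector
grows at the largest exponent for which it has a nonzero component.

\subsection{Ensemble filters}\label{filters}

By an \emph{ensemble filter with $q$ runs} we mean any procedure of the
following kind. At time $k$ it selects $q$ states and receives their images
under $\widetilde\M_k$. It then receives $y_{k+1}$ and issues an estimate
$\hat x_{k+1}$. Its selections and estimates are arbitrary measurable functions
of the first guess, of all it has received, and of independent random numbers.
Memory and arithmetic are unlimited. The class includes EnKFs with inflation,
localization, resampling, hybrid covariances or learned updates.

\subsection{AUS combined with 3DVar}

\subsubsection{Implementation}

The parameters are the number $N$ of perturbations, the breeding time $T$, the
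amplitude $h\in(0,1]$ and a discount factor $\theta=e^\kappa<1$. Time is divided
into windows of $T$ cycles. On a window, relabelled $0,\dots,T$, with initial
control state $z$, the steps are:

\begin{enumerate}
\item draw an $I\times N$ matrix $G$ of independent standard Gaussian entries,
with columns $G_i$;
\item run (\ref{3dvar}) for $T$ cycles from $z$ and from each $z+hG_i$, with the
same observations, obtaining the control $z_j^{f,a}$ and the perturbed states
$z_{j,i}^{f,a}$;
\item form the vector $d$, and the matrices $Y$ and $E$ with columns $Y_i$ and
$E_i$:
\begin{gather*}
d=\big(\theta^{-j}(y_j-Hz^f_j)\big)_{j=1}^T,\qquad
Y_i=\big(\theta^{-j}H(z^f_{j,i}-z^f_j)/h\big)_{j=1}^T,\\
E_i=(z^a_{T,i}-z^a_T)/h;
\end{gather*}
\item apply the AUS analysis
\begin{equation}\label{aus}
z^+=z^a_T+E\,S(Y)\,d,\qquad S(Y)=(Y^\top Y+\Id)^{-1}Y^\top ;
\end{equation}
\item if $|d|\le h^2$, \emph{accept} the window and project $z^+$ onto $X$;
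otherwise \emph{reject} it and \emph{restart} from a uniformly random point of
$X$;
\item discard the perturbed states and begin the next window.
\end{enumerate}

All draws are independent of each other and of everything else. The \emph{basic}
scheme omits step 5, and the \emph{safeguarded} scheme includes it. Both are
ensemble filters with $N+1$ runs, and neither uses a tangent linear or adjoint
model. The estimate $\hat x_k$ is the control state from which the next forecast
starts.

Breeding on the assimilation cycle, the refresh of the perturbations and the
form of (\ref{aus}) come from \cite{TU,source}. Unlike \cite{source}, we do not
localize, and we fit the amplitudes to all the innovations of the window. The
latter is done in four-dimensional ensemble methods \cite{Hunt04,Liu} and in
4DVar-AUS \cite{TDT}. Discounting is a standard device in moving horizon
estimation \cite{KM}.

\subsubsection{Error over one window}

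Write $e=x_0-z$ and $e^+=x_T-z^+$, with $z^+$ given by (\ref{aus}). Let $O_T$
have block rows $\theta^{-j}HM_{j-1}\Phi_{j-1}$, $j=1,\dots,T$, and let
$\tilde\varepsilon=(\theta^{-j}\varepsilon_j)_{j=1}^T$. Define
\begin{gather*}
W=\Phi_T\big[\Id-G\,S(O_TG)\,O_T\big],\qquad \rho=\max(\|W\|,\theta^T),\\
\xi=-\Phi_TG\,S(O_TG)\,\tilde\varepsilon .
\end{gather*}

\begin{lemma}\label{L1}
There is a random variable $B\ge\max(1,\rho,|\xi|)$, not depending on $z$, $h$
or $\sigma$, such that $T^{-1}\log B$ is uniformly integrable in $T$ and the
following hold for $\sigma\le h$.
\begin{itemize}
\item[(i)] $|e^+|$, $|d|$ and all $|x_j-z^a_j|$ are at most $B(|e|+\sigma)$.
\item[(ii)] If $|e|\le h$, then $|e^+-We|\le B(h|e|+\sigma)$.
\item[(iii)] If $z\in X$, then $c_T|e|\le B(|d|+\sigma)$.
\item[(iv)] If $|e|\le h$, $K=0$ and $\widetilde\M_k=\M_k$, then
$|e^+-We-\sigma\xi|\le hB(|e|+\sigma)$.
\end{itemize}
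\end{lemma}

\begin{lemma}\label{L2}
If $\max(\lambda_{N+1},\lambda_U)<\kappa<0$, then
$T^{-1}\E\log(\rho/\theta^T)\to0$ as $T\to\infty$.
\end{lemma}

Lemma \ref{L2} is what replaces hyperbolicity. The bred vectors need not
converge to any Lyapunov subspace. It is enough that some combination of them
cancels the growing part of the error, as in randomized low-rank approximation
\cite{HMT}.

\subsubsection{Choice of the parameters}

Fix $\kappa$ as in Lemma \ref{L2} and $0<\delta<|\kappa|$. Under (O), let
$a=\rho+hB$ if $2hB\le c_T$, and $a=B$ otherwise. As $h\to0$, dominated
convergence gives
\[
\E\log(\rho+hB)\to\E\log\rho,\qquad
\E\log a\to\E[\log\rho;\,c_T>0]+\E[\log B;\,c_T=0].
\]
Since $\Prob(c_T=0)\to0$, Lemmas \ref{L1} and \ref{L2} show that both limits are
$T\kappa+o(T)$. Hence, for every large $T$ and then every small $h$,
\begin{equation}\label{choice}
\E\log(\rho+hB)\le T(\kappa+\delta)<0,\qquad \E\log a\le T(\kappa+\delta)<0 .
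\end{equation}
The second inequality is required only under (O). The choice does not depend on
$\sigma$.

From now on a subscript $m$ on $a,B,\rho,\xi,G$ refers to window $m$, and
$e_m=x_{mT}-\hat x_{mT}$. By (A), the quantities $(a_m,B_m,\rho_m,\xi_m,G_m)$
form a stationary ergodic sequence, which we extend to $m<0$.

Consider an accepted window, with $\sigma\le h^2$. If $2hB\le c_T$, Lemma
\ref{L1}(iii) gives $|e|\le h$, so (ii) applies. Otherwise we use (i).
Projection onto $X$ does not increase the error. Every accepted window therefore
satisfies
\begin{equation}\label{rec}
|e_{m+1}|\le a_m|e_m|+\sigma B_m .
\end{equation}
Put $\Pi_{m,t}=a_m\cdots a_{t-1}$, with $\Pi_{t,t}=1$, and
$Z_t=\sum_{l<t}B_l\Pi_{l+1,t}$. This is the stationary solution of
$Z_{t+1}=a_tZ_t+B_t$ \cite{Brandt}. It is finite a.s., because $\E\log a<0$ and
$\log B_l=o(|l|)$.

The \emph{density} of a set of times will mean the upper limit of the fraction
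of $\{0,\dots,k\}$ that it occupies.

\begin{lemma}\label{L3}
Assume (O) and (\ref{choice}), and run the safeguarded scheme from any first
guess in $X$.
\begin{itemize}
\item[(a)] If $\sigma=0$, there are a.s.\ finitely many restarts.
\item[(b)] The density of the windows $t$ that are rejected, or for which
$|e_t|>\sigma(1+Z_t)$, is a.s.\ bounded by a deterministic function of $\sigma$
that tends to zero with $\sigma$.
\end{itemize}
\end{lemma}

\section{Results}

\subsection{Perfect observations}

In this subsection $\sigma=0$. The condition $\lambda_{N+1}<0$ is the same as
$N\ge n$.

\begin{theorem}\label{T1}
Let $\max(\lambda_{N+1},\lambda_U)<\kappa<\kappa+\delta<0$, and choose $T$ and
$h$ as in (\ref{choice}). Then
\begin{equation}\label{rate}
\limsup_{k\to\infty}\frac1k\log|x_k-\hat x_k|\le\kappa+\delta\qquad\text{a.s.}
\end{equation}
in each of the following cases:
\begin{itemize}
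\item[(a)] for the basic scheme, if $|e_0|$ is below an a.s.\ positive random
radius, which is infinite when the $\M_k$ are affine;
\item[(b)] for the safeguarded scheme under (O), from any first guess in $X$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By (\ref{choice}) and the ergodic theorem,
$r=h/\sup_{m\ge0}\prod_{l=0}^{m-1}(\rho_l+hB_l)$ is a.s.\ positive. If
$|e_0|\le r$, induction with Lemma \ref{L1}(ii) gives
\[
|e_m|\le|e_0|\prod_{l=0}^{m-1}(\rho_l+hB_l)\le h .
\]
For affine maps $e^+=We$ exactly, so the first inequality holds for every $e_0$.
The ergodic theorem gives (\ref{rate}) along the times $mT$. Lemma \ref{L1}(i)
and $\log B_m=o(m)$ extend it to all times.

(b) By Lemma \ref{L3}(a), (\ref{rec}) holds for all large $m$, and we conclude
in the same way.
\end{proof}

Any rate above $\max(\lambda_{N+1},\lambda_U)$ is thus attained. The term
$\lambda_U$ is unavoidable, since to first order an error in $U$ produces no
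innovation and is never corrected. For long breeding times $\lambda_{N+1}$ is
unavoidable too, even if the amplitudes are chosen with knowledge of the truth.

\begin{theorem}\label{T2}
Suppose $\lambda_{N+1}>-\infty$. Consider the linearized cycle
\[
e_{m+1}=A_{(m+1)T-1}\cdots A_{mT}\,(e_m-G_m\alpha_m),
\]
where $e_0$ is independent of the $G_m$, and $\alpha_m\in\mathbb R^N$ is any
function of the model, the truth, $e_0$ and $G_0,\dots,G_m$. There are numbers
$\delta_T\to0$ such that, for $e_0$ outside a proper subspace,
\[
\liminf_{m\to\infty}\frac1{mT}\log|e_m|\ge\lambda_{N+1}-\delta_T\qquad\text{a.s.}
\]
\end{theorem}

\begin{proof}
Split $\mathbb R^I=F'_k\oplus V'_k$ into the Oseledets subspaces with exponents
$\ge\lambda_{N+1}$ and $<\lambda_{N+1}$. Then $n'=\dim F'_k\ge N+1$. Let $\pi_k$
be the orthogonal projector onto $(V'_k)^\perp$. We have
$\pi_T\Phi_T=\bar\Phi_T\pi_0$, where $\bar\Phi_T$ is a stationary product of
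invertible maps between these complements.

Write $s_{\min}$ for the least singular value. Then
\[
s_{\min}(\bar\Phi_T)\ge s_{\min}(\pi_T|_{F'_T})\,s_{\min}(\Phi_T|_{F'_0}).
\]
The first factor is positive, with a law that does not depend on $T$. The second
grows at the rate $\lambda_{N+1}$. So
$T^{-1}\log s_{\min}(\bar\Phi_T)\ge\lambda_{N+1}-o(1)$ in probability. It
follows from the ergodic theorem that $\log|\det\bar\Phi_1|$, whose positive
part is integrable, is integrable. Hence so is $\log\|\bar\Phi_1^{-1}\|$.
Kingman's theorem, applied to $\log\|\bar\Phi_T^{-1}\|$, now gives
$\lim T^{-1}\E\log s_{\min}(\bar\Phi_T)\ge\lambda_{N+1}$.

If $\pi_0e_0\neq0$, then
\[
|\pi_Te_1|\ge s_{\min}(\bar\Phi_T)\,
\mathrm{dist}\big(\pi_0e_0,\mathrm{range}(\pi_0G_0)\big)
=s_{\min}(\bar\Phi_T)\,\beta_0\,|\pi_0e_0| .
\]
The range of $\pi_0G_0$ is a uniformly random $N$-plane in dimension $n'$. So
$\beta_0^2$ has the beta law with parameters $(n'-N)/2$ and $N/2$ (and
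$\beta_0=1$ if $N=0$). In particular $\E\log\beta_0$ is finite and does not
depend on $T$. The same inequality holds in every window, with independent
factors $\beta_m$. Multiplying the inequalities and averaging their logarithms
proves the claim.
\end{proof}

A different algorithm might still need fewer runs. The next result excludes this
in general.

\begin{theorem}\label{T3}
For all $n,p\ge1$ there is a system satisfying (A), with $p$ scalar observations
per cycle and $n+p$ positive Lyapunov exponents, and a 3DVar gain with exactly
$n$ nonnegative conditional exponents, such that:
\begin{itemize}
\item[(a)] the basic scheme with $n+1$ runs converges exponentially from any
first guess, a.s.;
\item[(b)] if the first guess has an independent Gaussian error of covariance
$s^2\Id$, however small $s>0$ is, every ensemble filter with at most $n$ runs
satisfies
\[
\limsup_{k\to\infty}\Prob(|x_k-\hat x_k|\le t)\le4\sqrt t\qquad\text{for all }t>0 .
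\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $I=n+p$, let $H$ select the first $p$ coordinates, and let $K=H^\top$. Take
independent standard Gaussian vectors $x_k$ and $I\times I$ matrices $\Gamma_k$,
and put
\[
\M_k(z)=x_{k+1}+16\,\Gamma_k(z-x_k).
\]
Assumption (A) holds. Let $\zeta$ denote a standard Gaussian scalar.

(a) The least exponent of a product of independent square standard Gaussian
matrices is $\E\log|\zeta|\approx-0.64$, in any dimension \cite{Newman}. So the
model has $I$ positive exponents. The matrix $A_k$ has range $\ker H$, on which
it acts as $16$ times an $n\times n$ Gaussian matrix. So $n$ conditional
exponents are positive and the others equal $-\infty$.

The first rows of $\Gamma_j\cdots\Gamma_0$, $0\le j<I$, are a.s.\ linearly
independent. Indeed their determinant is a polynomial in the entries, and it is
nonzero when all the $\Gamma_j$ equal a cyclic permutation. Thus $U=\{0\}$, and
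Theorem \ref{T1}(a) applies.

(b) The states selected at time $k$ span an affine subspace $\mathcal L_k$ of
dimension at most $n-1$. Let $z_*$ be its point nearest to $x_k$, and
$r_k=|x_k-z_*|$. Condition on the first guess, on the random numbers of the
filter, on $x_j$ for $j\le k$ and on $\Gamma_j$ for $j<k$. This fixes
$\mathcal L_k$.

The results of the runs are then equivalent to two items: the restriction of
$\Gamma_k$ to the directions of $\mathcal L_k$, and the vector
\[
x_{k+1}+16\,\Gamma_k(z_*-x_k).
\]
Since $z_*-x_k$ is orthogonal to those directions, the second term is
$\mathcal N(0,(16r_k)^2\Id)$, independently of the restriction and of $x_{k+1}$.
Condition also on the results and on $y_{k+1}$. The $n$ unobserved coordinates
of $x_{k+1}$ are then independent Gaussian variables of variance $s_k^2$, where
\[
s_k^{-2}=1+(16r_k)^{-2}.
\]
Both $\mathcal L_{k+1}$ and $\hat x_{k+1}$ are fixed by this conditioning.

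As $\dim\ker H=n$, some unit vector of $\ker H$ is orthogonal to the directions
of $\mathcal L_{k+1}$. Projecting on it gives $r_{k+1}\ge|b+s_k\zeta|$, with $b$
conditionally constant. A bound of the same form holds for
$|x_{k+1}-\hat x_{k+1}|$. By symmetry and unimodality of the Gaussian law,
\[
\E|b+s_k\zeta|^{-1/2}\le s_k^{-1/2}\,\E|\zeta|^{-1/2}
\le 2s_k^{-1/2}\le2+\tfrac12r_k^{-1/2},
\]
where the expectation is over $\zeta$ and
$\E|\zeta|^{-1/2}=2^{-1/4}\Gamma(1/4)/\sqrt\pi<2$.

With $u_k=\E\,r_k^{-1/2}$, both $u_{k+1}$ and
$\E|x_{k+1}-\hat x_{k+1}|^{-1/2}$ are therefore at most $2+u_k/2$. The same
projection argument at time $0$, with variance $(1+s^{-2})^{-1}$, gives
$u_0<\infty$. Hence $\limsup u_k\le4$, and Markov's inequality completes the
proof.
\end{proof}

\subsection{Noisy observations and model error}

\begin{theorem}\label{T4}
Assume (O) and $N\ge n$, and choose the parameters as in Theorem \ref{T1}(b).
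For every $\eta>0$ there are constants $C$ and $\sigma_0>0$ with the following
property. For $0<\sigma\le\sigma_0$ and any first guess in $X$, the safeguarded
scheme satisfies, a.s.,
\[
|x_k-\hat x_k|\le C\sigma
\]
at all times $k$ outside a set of density at most $\eta$.
\end{theorem}

\begin{proof}
Outside the exceptional windows of Lemma \ref{L3}(b), Lemma \ref{L1}(i) bounds
the error throughout window $t$ by $\sigma B_t(2+Z_t)$. Choose $C$ with
$\Prob(B_0(2+Z_0)>C)\le\eta/2$, and $\sigma_0$ so that the exceptional windows
have density at most $\eta/2$. The ergodic theorem gives the result.
\end{proof}

We next ask how much accuracy is lost by using so few runs. Take $K=0$ and a
perfect model. Suppose that the $M_k$ are invertible, with
$\E\log^+\|M_0^{-1}\|<\infty$. Suppose also that the $\varepsilon_k$ are
independent standard Gaussian vectors, independent of the model and the truth.
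Any other nonsingular noise covariance can be absorbed in $H$.

Let $F_k$ be the unstable-neutral Oseledets subspace, of dimension $n$, and
$\Psi_k$ an orthonormal basis of it. With
$\Phi_{k-i,k}=(M_{k-1}\cdots M_{k-i})^{-1}$, set
\begin{equation}\label{P}
P_{k,L}=\Psi_k\Big[\sum_{i=0}^{L-1}
(H\Phi_{k-i,k}\Psi_k)^\top(H\Phi_{k-i,k}\Psi_k)\Big]^{-1}\Psi_k^\top,
\qquad P_k=\lim_{L\to\infty}P_{k,L}.
\end{equation}
The bracket is invertible when the linearized observations at times
$k-L+1,\dots,k$ determine the perturbation. By (O) and stationarity, this has
probability tending to one as $L\to\infty$. Once defined, $P_{k,L}$ decreases
with $L$, so the limit exists a.s. The matrix $\sigma^2P_k$ is the analysis form
of the asymptotic covariance found in \cite{Bocquet} for the full-rank Kalman
filter, here linearized about the truth.

\begin{theorem}\label{T5}
In this setting, assume (O) and $N\ge n$. For every $\eta>0$ there are
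$\theta,T,h$ and $\sigma_0>0$ such that, for $0<\sigma\le\sigma_0$ and any first
guess in $X$, the safeguarded scheme satisfies, a.s.,
\[
|e_{m+1}-\sigma\xi_m|\le\eta\sigma,\qquad
\Sigma_m\le P_{(m+1)T}+\eta\,\Id
\]
for all $m$ outside a set of density at most $\eta$. Here $\Sigma_m$ is the
covariance of $\xi_m$, which is centred Gaussian given the model, the truth and
$G_m$.
\end{theorem}

\begin{proof}
By ergodicity, bounds on the probabilities of stationary events are also bounds
on densities.

\emph{Covariance.} Fix $L$ and $\kappa\in(\lambda_{n+1},0)$, and put
$Y_0=O_TG$. We have $\mathrm{Cov}\,\tilde\varepsilon\le\theta^{-2T}\Id$ and
$S(Y_0)S(Y_0)^\top\le(Y_0^\top Y_0+\Id)^{-1}$. So, for a unit vector $u$,
\[
(u^\top\Sigma_0u)^{1/2}\le
\max\big\{\theta^{-T}u^\top\Phi_TG\alpha:\ |O_TG\alpha|^2+|\alpha|^2\le1\big\}.
\]
For such $\alpha$, write $G\alpha=f+v$ with $f\in F_0$ and $v$ in the stable
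subspace. Since $|\alpha|\le1$ and $\lambda_{n+1}<\kappa$, the vector
$\theta^{-T}\Phi_Tv$ and the last $L$ blocks of $O_Tv$ tend to zero a.s.\ as
$T\to\infty$, uniformly in $\alpha$. The last $L$ blocks of the constraint then
show that $w=\theta^{-T}\Phi_Tf\in F_T$ satisfies
\[
\sum_{i=0}^{L-1}\theta^{2i}|H\Phi_{T-i,T}\,w|^2\le1+o(1).
\]
By the Cauchy--Schwarz inequality,
$u^\top w\le(1+o(1))\,\theta^{-L}(u^\top P_{T,L}u)^{1/2}$. The law of $P_{T,L}$
does not depend on $T$. Hence, on the event that it is defined,
\begin{equation}\label{cov}
\Sigma_0\le\theta^{-2L}P_{T,L}+o(1)\,\Id\qquad\text{in probability}.
\end{equation}
Choose $L$ large, then $\theta$ close to $1$. For all large $T$, the covariance
bound of the theorem then holds with probability at least $1-\eta/2$.

As $L$ in (\ref{cov}) is arbitrary, $\xi$ is bounded in probability as
$T\to\infty$. Since $|\xi|\le B$, it follows that $T^{-1}\E\log^+|\xi|\to0$.

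\emph{Remainder.} Fix $j$. By Lemma \ref{L3}(b), the following hold for all $m$
outside a set whose density vanishes with $\sigma$. The windows
$l=m-j,\dots,m$ are accepted. They satisfy $|e_l|\le\sigma(1+Z_l)\le h$. Their
projections are inactive, by Lemma \ref{L1}(i) and because the truth is interior
to $X$. Iterating Lemma \ref{L1}(iv), with $a'_l=\rho_l+hB_l$, gives
\begin{multline*}
\sigma^{-1}|e_{m+1}-\sigma\xi_m|\le hB_m
+\sum_{i\ge1}(|\xi_{m-i}|+hB_{m-i})\prod_{l=m-i+1}^{m}a'_l\\
+(1+Z_{m-j})\prod_{l=m-j}^{m}a'_l .
\end{multline*}
By (\ref{choice}), the series converges, and the last term tends to zero in
probability as $j\to\infty$. As $h\to0$, the other terms decrease to
\[
\Xi_m=\sum_{i\ge1}|\xi_{m-i}|\prod_{l=m-i+1}^{m}\rho_l .
\]
Put $\psi_l=T^{-1}\big(\log(\rho_l/\theta^T)+\log^+|\xi_l|\big)\ge0$. By Lemma
\ref{L2} and the first part, $\E\psi_0\to0$ as $T\to\infty$. By the maximal
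ergodic inequality, with probability at least $1-4\E\psi_0/|\kappa|$,
\[
\sum_{l=m-i}^m\psi_l\le(i+1)|\kappa|/4\qquad\text{for all } i\ge0 .
\]
On that event $\Xi_m\le\sum_{i\ge1}e^{\kappa Ti/2}$. Thus $\Xi_m\to0$ in
probability as $T\to\infty$. Choosing $T$, $h$, $j$ and $\sigma_0$, in this
order, completes the proof.
\end{proof}

\subsection{The Lorenz 96 model with three observed sites}

In this subsection subscripts on $x$ and $z$ label sites. The model is
\[
\dot x_i=(x_{i+1}-x_{i-2})\,x_{i-1}-x_i+F_*,
\]
with $I\ge4$ periodic sites and constant forcing $F_*$.

\begin{corollary}
Let $\mu$ be any ergodic invariant probability measure of the flow under which
no variable is a.s.\ zero. Observe the sites $1,2,3$ at intervals $\tau$, with
Gaussian white noise independent of the truth. For all sufficiently small $\tau$
outside a countable set, (A) and (O) hold. Theorems \ref{T1}, \ref{T4} and
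\ref{T5} therefore apply with $n+1$ runs.
\end{corollary}

\begin{proof}
We have $\frac12\frac{d}{dt}|x|^2\le-|x|^2+|F_*|\sqrt I\,|x|$. So the ball $X$
of radius $|F_*|\sqrt I+1$ about the origin is forward invariant and contains
the support of $\mu$ in its interior. Cut off the time-$\tau$ map outside a
neighbourhood of $X$. Then (A) holds except for countably many $\tau$.

Solutions are analytic in time. By ergodicity, for $\mu$-almost every $x$ no
coordinate $x_i(t)$ vanishes identically. Fix such an $x$. If a solution $z(t)$
agrees with $x(t)$ at the sites $i-2,i-1,i$, the $i$th equation gives
$(z_{i+1}-x_{i+1})x_{i-1}\equiv0$. So it agrees at site $i+1$ also. By
induction, agreement at the sites $1,2,3$ forces $z=x$. In the same way, a
solution of the tangent linear equation that vanishes at these sites is zero.

Let $J_L(z)$ collect the time derivatives of $Hz(t)$ at $t=0$, of orders
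$0,\dots,L-1$. By analyticity and the compactness argument following (\ref{cL}),
there is an $L$ such that
\[
|J_L(z)-J_L(x)|\ge|z-x|/L\qquad\text{for all } z\in X .
\]
Fix one $L$ for which the set $X_L$ of such points $x$ has positive measure. The
divided differences of $Hz(\tau),\dots,Hz(L\tau)$ converge to $J_L(z)$ in
$C^1(X)$ as $\tau\to0$. Since $X$ is convex, $c_L>0$ on $X_L$ for all small
$\tau$.

Almost every sampled orbit enters $X_L$. Each iterate of the time-$\tau$ map
sends $X$ into $X$ and is bi-Lipschitz there. Hence $c_{L'}>0$ for some $L'$,
a.s., which is (O).
\end{proof}

\section{Summary and Discussion}

\subsection{Summary}

A 3DVar cycle with $n$ nonnegative conditional exponents is stabilized by $n$
refreshed bred vectors, on any fixed network that distinguishes the true
trajectory. Neither hyperbolicity, nor a squeezing property, nor a good first
guess is needed. The error decays exponentially with perfect data, and scales
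with the observation and model errors otherwise. Without the static gain, the
same construction reaches the Kalman error covariance to any prescribed
tolerance. The count of $n+1$ runs is optimal in the worst case over all
ensemble filters.

\subsection{Conclusions}

The results offer an explanation of why a hybrid can work with fewer
perturbations than the model has unstable directions: only the instabilities
left by the static analysis must be paid for. In the example of Theorem
\ref{T3}, 3DVar removes $p$ of them. For the quasigeostrophic model of
\cite{source}, with a different network, 3DVar was reported to reduce the number
of positive exponents from 24 to three \cite{CGTU}. Those exponents were
computed for a noisy assimilation and not along the truth, so the figure is only
indicative. We have not verified (O) for that model.

The scope of the theorems is limited in several ways.

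First, they concern the scheme of Section 3.3. They do not prove convergence of
the localized algorithm of \cite{source} or of a standard EnKF. Neutral
exponents are included in $n$, whereas the empirical criterion of \cite{TM}
counts only positive ones.

Second, they are asymptotic. No numerical values are given for $T$, $h$, $C$ or
$\sigma_0$. The restart guarantees recovery, but its waiting time can be
exponentially large in $I$. In practice one would rely on a spin-up and on the
basic scheme.

Third, the bounds with noise hold at most times. This is weaker than the bounds
at all times, or in expectation, that are available under the stronger
hypotheses of \cite{GTH,SW}. Theorem \ref{T5} applies only to $K=0$, at the ends
of the windows.

Finally, Theorem \ref{T3} uses a forced system without spatial structure, and
filters that do not integrate past intervals again. It leaves room for savings
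by localization, which have been proved for weakly coupled linear systems
\cite{Cheng}. Extending Lemma \ref{L2} to local structures extracted from a
single bred vector is the natural next step.

\section*{Appendix A -- Proof of Lemma \ref{L1}}

We write $\mathcal O(t)$ for a quantity of norm at most $Bt$, where
\[
\log B=C\sum_{k=0}^{T-1}\big(1+\log\ell_k+\log^+|\varepsilon_{k+1}|\big)
+C\log^+\|G\| .
\]
The constant $C$ depends only on $H,K,\theta,N$, and is enlarged finitely many
times. Averages of identically distributed integrable variables are uniformly
integrable, so $T^{-1}\log B$ is uniformly integrable.

We have $\|S(Y)\|\le1/2$. The differential of $S$ is
\[
dS=(Y^\top Y+\Id)^{-1}\,dY^\top(\Id+YY^\top)^{-1}-S\,dY\,S,
\]
so $S$ is Lipschitz with constant $5/4$. In particular $\rho$ and $|\xi|$ are
$\mathcal O(1)$.

Run (\ref{3dvar}) with the exact model and exact observations. Regard its
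states, and the stacked vector $(\theta^{-j}Hz^f_j)_j$, as functions of the
initial state. By the chain rule, these functions and their derivatives have
Lipschitz constants $\mathcal O(1)$. From $x_0$ the run reproduces the truth,
and the derivatives there are $\Phi_j$ and $O_T$. By induction on $j$, the
actual run from any initial state differs from the exact one by
$\mathcal O(\sigma)$.

Hence $x_j-z^a_j$ and $d$ are $\mathcal O(|e|+\sigma)$, while $E$ and $Y$ are
$\mathcal O(1+\sigma/h)=\mathcal O(1)$. This gives (i). Taylor's formula gives
\begin{align*}
x_T-z^a_T&=\Phi_Te+\mathcal O(|e|^2+\sigma), &
d&=O_Te+\mathcal O(|e|^2+\sigma),\\
E&=\Phi_TG+\mathcal O(h+|e|+\sigma/h), &
Y&=O_TG+\mathcal O(h+|e|+\sigma/h).
\end{align*}
Insert these in
\[
e^+-We=(x_T-z^a_T-\Phi_Te)-ES(Y)(d-O_Te)
-\big[ES(Y)-\Phi_TG\,S(O_TG)\big]O_Te .
\]
For $|e|\le h$ we have $\sigma|e|/h\le\sigma$, and (ii) follows.

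In case (iv) the runs do not depend on the noise. The terms in $\sigma$
disappear from the expansions of $z^a_T$, $E$ and $Y$, and
$d=O_Te+\sigma\tilde\varepsilon+\mathcal O(|e|^2)$. The same identity gives
(iv).

For (iii), each innovation has norm at most $|d|$. So the control differs from
the free run of $\M_k$ from $z$ by $\mathcal O(|d|+\sigma)$. Also
$|Hz^f_j-Hx_j|\le|d|+\sigma|\varepsilon_j|$. Now apply (\ref{cL}). \qed

\section*{Appendix B -- Proof of Lemma \ref{L2}}

\emph{Small innovations imply small growth.} Let $D_T\ge1$ be the least constant
such that
\begin{equation}\label{det}
\theta^{-T}|\Phi_Tv|\le D_T\,(|v|+|O_Tv|)\qquad\text{for all } v .
\end{equation}
We claim that $T^{-1}\E\log D_T\to0$.

If $O_Lv=0$, induction shows that $\Phi_jv=M_{j-1}\cdots M_0v$ for $j\le L$. The
kernels of the $O_L$ therefore decrease to $U$, and they equal $U$ for large
$L$. Since $\lambda_U<\kappa$, we also have $\|\Phi_L|_U\|\le\theta^L$ for large
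$L$. Decompose $v$ along $U$ and $U^\perp$. It follows that, for any $\eta>0$,
there are deterministic $L$ and $C'$ such that, with probability at least
$1-\eta$,
\begin{equation}\label{block}
\theta^{-L}|\Phi_Lv|\le|v|+C'|O_Lv|\qquad\text{for all } v .
\end{equation}

Divide $[0,T]$ into blocks of length $L$ and a remainder. Call a block regular
if the time shift of (\ref{block}) holds on it. Across a regular block,
$\theta^{-j}|\Phi_jv|$ increases by at most $C'|O_Tv|$. Across any other step
$k$, it is multiplied by at most $e^{\varphi_k}$, where
$\varphi_k=\log^+(\|A_k\|/\theta)$. Hence $\log D_T$ is at most $\log(1+C'T)$
plus the sum of $\varphi_k$ over the irregular blocks and the remainder.
Therefore
\[
\limsup_{T\to\infty}\frac{\E\log D_T}{T}\le
\E\Big[\frac1L\sum_{k=0}^{L-1}\varphi_k\,;\ \text{(\ref{block}) fails}\Big].
\]
These averages are uniformly integrable in $L$, so the right side tends to zero
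with $\eta$. This proves the claim.

\emph{The innovations can be made small.} Let $V$ be the subspace of vectors
with growth rate below $\kappa$. Its codimension is at most $N$, because
$\lambda_{N+1}<\kappa$. Since $\log^+\|M_j\|=o(j)$, the blocks of $O_T|_V$ decay
exponentially. So $\sup_T\|O_T|_V\|<\infty$ a.s.

The matrix $G$ is Gaussian and independent of $V$, so
$\mathrm{range}(G)+V=\mathbb R^I$ a.s. There is then a linear map $\Lambda$, not
depending on $T$, with $e-G\Lambda e\in V$ for all $e$.

The vector $\alpha=S(O_TG)O_Te$ minimizes $|O_T(e-G\alpha)|^2+|\alpha|^2$.
Comparison with $\Lambda e$ bounds the minimum by $C_*^2|e|^2$, where $C_*$ is
a.s.\ finite and does not depend on $T$ or $e$. Thus $v=e-G\alpha$ satisfies
\[
|O_Tv|\le C_*|e|,\qquad |v|\le(1+C_*\|G\|)\,|e| .
\]
Since $We=\Phi_Tv$, (\ref{det}) gives
\[
1\le\rho/\theta^T\le D_T\,(1+C_*+C_*\|G\|).
\]
So $T^{-1}\log(\rho/\theta^T)\to0$ in probability. This variable is at most
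$|\kappa|+T^{-1}\log B$, which is uniformly integrable, so it also converges in
mean. \qed

\section*{Appendix C -- Proof of Lemma \ref{L3}}

The difficulty is that restarts tend to occur when the true orbit is least
favourable. We therefore count times, and never assume that the truth is typical
at a restart.

Let $\sigma\le h^2$, let $\Delta$ be the diameter of $X$, and fix
$0<\chi<-\E\log a$. The variables
\[
Q_t=\sup_{m\le t\le t'}B_{t'}\,\Pi_{m,t'}\,e^{\chi(t'-m)}
\]
are stationary, and finite a.s.\ by the ergodic theorem in both directions of
time. Like $Z_t$, they depend neither on $\sigma$ nor on the restart draws. Put
$g_Q=\Prob(Q_0>Q)$, which tends to zero as $Q\to\infty$.

A \emph{spell} is a run of consecutive windows that begins with the first guess
or a restart and ends with the first rejected window, if there is one. If $t$
belongs to a spell beginning at $m$, then (\ref{rec}) gives
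\begin{equation}\label{spell}
|e_t|\le\Pi_{m,t}|e_m|+\sigma Z_t,\qquad |e_m|\le\Delta .
\end{equation}
Call $t$ \emph{calm} if $\sigma B_t(1+Z_t)\le h^2/2$. If the spell ends at a
calm window $t'$, then $|d|>h^2$ there. By Lemma \ref{L1}(i) and (\ref{spell}),
\begin{equation}\label{exit}
B_{t'}\,\Pi_{m,t'}\,|e_m|>h^2/2 .
\end{equation}

Fix $Q\ge1$ and $\gamma>0$. Put $J=\lceil\gamma\log(1/\sigma)\rceil$, with
$J=\infty$ if $\sigma=0$. Call $t$ \emph{good} if $Q_t\le Q$ and
$t,\dots,t+J$ are calm. Call a spell \emph{long} if it is infinite or has more
than $J$ windows. Inequality (\ref{exit}) has two consequences.
\begin{enumerate}
\item A spell beginning at a good $m$ with $|e_m|\le h^2/(2Q)$ is long.
\item A spell containing a good $t$ either is long or has at most
$s_Q=1+\chi^{-1}\log^+(2Q\Delta/h^2)$ windows.
\end{enumerate}
For the second, a spell that is not long ends at some $t'\le t+J$, which is
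calm. Then (\ref{exit}) gives $Q\Delta e^{-\chi(t'-m)}>h^2/2$.

Condition on everything except the restart draws. Given the earlier draws, each
restart lands within $h^2/(2Q)$ of the truth with probability at least some
constant $\omega_Q>0$.

\emph{Proof of (a).} When $\sigma=0$, every window is calm. By statement 1, each
restart at a good time is the last one with conditional probability at least
$\omega_Q$. So a.s., for every integer $Q$, only finitely many restarts occur at
good times. The restarts then have density at most $g_Q$ for every $Q$, that is,
density zero. If no spell were infinite, statement 2 would give the good times
density zero. This is impossible when $g_Q<1$.

\emph{Proof of (b).} The ergodic theorem gives
$\log\Pi_{l,t}=(t-l)\E\log a+o(t)$, uniformly in $0\le l\le t$. It also gives
$\max_{0\le l\le t}\log B_l=o(t)$. Since
$Z_t=\Pi_{0,t}Z_0+\sum_{l=0}^{t-1}B_l\Pi_{l+1,t}$, we obtain
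\[
\max_{0\le t\le J}\log\big(B_t(1+Z_t)\big)=o(J)\qquad\text{a.s.}
\]
But $\log(1/\sigma)\sim J/\gamma$. So the probability $g(\sigma)$ that a window
is not good tends to $g_Q$ as $\sigma\to0$.

The starting times of long spells have density at most $1/J$. By statement 1 and
the strong law for bounded martingale differences, the restarts at good times
have density at most $1/(\omega_QJ)$. All restarts together thus have density at
most $g(\sigma)+1/(\omega_QJ)$. Let $\sigma\to0$ and then $Q\to\infty$. The
density of restarts, and so of rejected windows, is bounded by a deterministic
$\nu(\sigma)\to0$.

Fix $Q$ and $\gamma$ again, and consider a window with $|e_t|>\sigma(1+Z_t)$. By
statement 2, it is of one of three types.
\begin{itemize}
\item It is not good. Such windows have density $g(\sigma)$.
\item It lies in a spell of at most $s_Q$ windows. Such windows have density at
most $s_Q\,\nu(\sigma)$.
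\item It is good and lies in a long spell, beginning at $m$. Then
$\Pi_{m,t}\le Qe^{-\chi(t-m)}$, and (\ref{spell}) forces
$t-m<\chi^{-1}\log(Q\Delta/\sigma)$. Such windows have density at most
$\big(1+\chi^{-1}\log^+(Q\Delta/\sigma)\big)/J$.
\end{itemize}
As $\sigma\to0$, the sum of the three bounds tends to $g_Q+1/(\chi\gamma)$. This
is arbitrarily small for large $Q$ and $\gamma$. \qed

\end{document}
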